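\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\out}{\mathit{out}}

\title{\textbf{A Short Proof for Interactive Coding\\ with Unbounded Noise}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fargion, Gelles, and Gupta (RANDOM 2024) showed that any $N$-bit two-party
protocol can be simulated efficiently in the presence of an unknown number~$T$ of
oblivious bit flips, using $O(N+T)$ bits and failing with probability
$2^{-\Omega(N)}$. Their proof passes through an intermediate channel with random
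erasures, which is then realized by a randomized code.

We give a short proof that works directly on the binary channel. It rests on one
fact: oblivious noise cannot make random bits look like silence. A single test
based on this fact measures the noise, acknowledges success, and detects
termination. Like the original proof, ours calls a standard coding scheme for a
bounded fraction of noise. We also give an elementary construction of such a
scheme, so the full argument assumes only Hoeffding's inequality and ordinary
error-correcting codes.
\end{abstract}

\section{Introduction}

Interactive coding, which goes back to Schulman~\cite{Sch92,Sch96}, protects a
conversation between two parties from noise on the channel that connects them.
Most schemes are designed for a known bound on the fraction of corrupted bits.
Dani, Hayes, Movahedi, Saia, and Young~\cite{DHMSY18} removed this promise. In
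their setting the adversary flips any finite number~$T$ of bits, the parties are
not told~$T$, and the length of the simulation may grow with the noise. The parties
must then decide for themselves when their result can be trusted and when it is
safe to leave.

The scheme of~\cite{DHMSY18} fails with polynomially small probability. Fargion,
Gelles, and Gupta~\cite{FGG24} made the failure probability exponentially small
while keeping the communication linear. We give a simpler proof of their theorem.

\begin{theorem}[Main; {\cite[Theorem~1.1]{FGG24}}]\label{thm:main}
For every binary two-party protocol $\pi$ of length~$N$ there is an efficient
randomized protocol~$\Pi$ over the binary channel with the following guarantee. Fix
any inputs and any set of $T$ flipped rounds, chosen independently of the parties'
coins. Then $\Pi$ ends within $O(N+T)$ rounds, and with probability
$1-2^{-\Omega(N)}$ both parties output the transcript of~$\pi$. The parties are
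given no information about~$T$.
\end{theorem}

The bound on the length holds for every outcome of the coins. Some restriction on
what the adversary sees is unavoidable~\cite[Theorem~6.1]{DHMSY18}.

\subsection{Techniques}

\paragraph{The iterative approach.}
We keep the outer loop of~\cite[Section~4]{FGG24}. The parties run a bounded-noise
scheme repeatedly, doubling its length each time, until one run appears clean.
Alice leaves once Bob confirms this, and Bob leaves when he notices her silence.

In~\cite{FGG24}, the noise is estimated by counting erasures in an auxiliary
channel model, which is later realized by a randomized five-bit code. The
bounded-noise scheme is modified to contain many ones, so that it is not mistaken
for silence. Bob outputs the result of the last ``valid'' iteration, which requires
proving that no valid iteration can be forged after Alice has left. Our proof needs
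none of these steps.

\paragraph{Auditing the noise.}
We run the bounded-noise scheme unmodified and measure the noise afterwards. Let
$a_j$ and $b_j$ be the bit of round~$j$ as seen by Alice and by Bob. The flipped
rounds, in both directions, are exactly those with $a_j\ne b_j$. For every~$j$,
Alice now transmits in two slots, labeled $0$ and~$1$. She sends a zero in
slot~$a_j$ and a random bit in the other, and Bob examines slot~$b_j$. So Bob
examines a zero for each intact round and a random bit for each flipped round. An
oblivious adversary cannot cancel random bits. If Bob hears few ones, the run was
therefore clean enough for \emph{both} parties to have the right result.

\paragraph{Termination.}
The same test does the remaining work. Bob acknowledges by sending zeros and objects
by sending random bits. He concludes that Alice has left when he hears few ones in
all the slots together. Finally, he keeps the result of the \emph{first} run that he
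accepts. Alice is still present at that point, so nothing that happens after she
leaves can affect his output.

\subsection{Related Work}

The closest work is~\cite{FGG24}, to which the theorem and the outer loop are due.
Dani et al.~\cite{DHMSY18} already terminate on silence, and use random bits to show
that a party is present and to prevent forgeries. Our two-slot encoding is a
discrete form of the \emph{integrity codes} of \v{C}agalj et al.~\cite{CCR06}, which
combine Manchester coding with a random signal that an attacker cannot cancel on a
radio channel. We use it to compare two views of a conversation. An unknown number
of erasures is treated in~\cite{GI19}, and the multiparty setting in~\cite{ADHS16}.

Efficient schemes for a bounded fraction of adversarial noise appear
in~\cite{BK12,BKN14,GH14,Hae14}; see the survey~\cite{Gel17}. Explicit tree codes of
constant rate were recently announced in~\cite{DO26,Wan26}, the latter with
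efficient decoding. We do not use them. The sources of our own bounded-noise scheme
are given in Appendix~\ref{apdx:bounded}.

\subsection{Paper Outline}

Section~\ref{sec:prelim} fixes the model and states the bounded-noise theorem that
both~\cite{FGG24} and this paper use. Section~\ref{sec:scheme} contains the entire
proof of Theorem~\ref{thm:main} from that theorem. Appendix~\ref{apdx:bounded}
proves the bounded-noise theorem as well. A reader willing to quote it, as is done
in~\cite{FGG24}, can skip the appendix.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notations.}
We write $[n]=\{1,\dots,n\}$, and $|\sigma|$ for the length of a string~$\sigma$.
A \emph{fresh} bit is uniform and independent of everything drawn before it.

\subsection{Interactive Protocols and Coding Schemes}

Alice and Bob hold inputs $x$ and~$y$ and share a clock. In each round of a
protocol, one party, determined by the round number, sends one bit. In the noiseless
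protocol~$\pi$ this bit is a function of the speaker's input and the transcript so
far. (If $\pi$ is randomized, we regard its coins as part of the inputs.) To
\emph{pad} $\pi$ is to append rounds in which Alice sends~$0$.

The parties of a simulation have private coins and no shared randomness. Its
\emph{length} is the number of rounds until both have terminated. It is
\emph{efficient} if it runs in time polynomial in its length, given access to the
next-bit functions of~$\pi$.

\subsection{Noise Models}

\paragraph{Unbounded noise.}
We use the unbounded flip (UF) model of~\cite{FGG24}. The adversary, who knows the
protocol and the inputs, fixes a finite set $E\subset\mathbb{N}$ of size~$T$ before
any coin is tossed. The bit of round~$t$ is flipped if and only if $t\in E$. A party
that has terminated is regarded as sending zeros, which are also subject to flips.

\paragraph{Bounded noise.}
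When the noise is promised to be small, the following is standard.

\begin{theorem}\label{thm:bounded}
There are constants $K\in\mathbb{N}$ and $0<\delta<1$ such that every binary
protocol $\pi$ of length~$n$ has an efficient randomized binary simulation $\pi'$
with these properties. It always takes exactly $Kn$ rounds, after which each party
outputs an $n$-bit string. For any inputs and any fixed set of at most $\delta Kn$
flipped rounds, both outputs equal the transcript of~$\pi$, except with probability
$2^{-\Omega(n)}$.
\end{theorem}

This follows from~\cite[Theorem~1.1]{GH14} by writing each symbol in binary. It is
also proved in Appendix~\ref{apdx:bounded}.

\section{A UF Scheme via Auditing}\label{sec:scheme}

The protocol $\Pi$ proceeds in iterations $i=0,1,2,\dots$. Pad $\pi$ to length
$2^iN$, and let $\pi_i$ be the simulation given by Theorem~\ref{thm:bounded}. Its
length is $L_i=K2^iN$. A party's \emph{result} in iteration~$i$ is the first $N$
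bits of its output in~$\pi_i$.

Iteration~$i$ has three parts, which take $4L_i$ rounds in total.
\begin{itemize}
\item The \emph{run} is an execution of $\pi_i$ from scratch, with fresh coins.
\item The \emph{audit} consists of $2L_i$ rounds in which Alice speaks. We call them
\emph{slots} and label them, in a fixed order, by the pairs in $[L_i]\times\{0,1\}$.
\item The \emph{reply} consists of $L_i$ rounds in which Bob speaks.
\end{itemize}
A set of rounds in the audit or the reply is \emph{quiet} if the listener receives
at most $\delta L_i/4$ ones in it. The parties follow Algorithms~\ref{alg:alice}
and~\ref{alg:bob}.

\begin{algorithm}[ht]
\caption{Simulation with Unbounded Noise (Alice)}\label{alg:alice}
\begin{algorithmic}[1]
\For{$i=0,1,2,\dots$}
  \State run $\pi_i$, and let $a_j$ be the bit sent or received in its $j$-th round
  \State for each $j\in[L_i]$, send $0$ in slot $(j,a_j)$ and a fresh bit in slot $(j,1-a_j)$
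  \State \textbf{if} the reply is quiet, output the result of this iteration and terminate
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Simulation with Unbounded Noise (Bob)}\label{alg:bob}
\begin{algorithmic}[1]
\For{$i=0,1,2,\dots$}
  \State run $\pi_i$, and let $b_j$ be the bit sent or received in its $j$-th round
  \State listen to the audit, and \emph{accept} if the set of slots $\{(j,b_j): j\in[L_i]\}$ is quiet
  \State \textbf{if} this is the first acceptance, store the result of this iteration in $\out$
  \State \textbf{if} the entire audit is quiet, output $\out$ and terminate
  \State reply with $L_i$ zeros if this iteration was accepted, and with $L_i$ fresh bits otherwise
\EndFor
\end{algorithmic}
\end{algorithm}

A subset of a quiet set is quiet. Hence Bob can terminate only in an iteration that
he accepts, and $\out$ is defined when he does.

\subsection{Analysis}

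Fix the inputs and the noise pattern~$E$. We begin with correctness.

\begin{observation}\label{obs:quiet}
Condition on the execution up to the start of the audit, or of the reply, in
iteration~$i$. Any fixed set of rounds of that part in which at least $\delta L_i$
fresh bits are sent is quiet with probability at most $e^{-\delta L_i/8}$.
\end{observation}
\begin{proof}
Say the set carries $k\ge\delta L_i$ fresh bits. Since $E$ is fixed, they are still
uniform and independent when received. By Hoeffding's inequality~\cite{Hoe63}, the
probability that at most $k/4$ of them are ones is at most~$e^{-k/8}$.
\end{proof}

\begin{lemma}\label{lem:sound}
Condition on any execution in which both parties reach iteration~$i$. Except with
probability $2^{-\Omega(L_i)}$, all of the following hold in this iteration.
\begin{enumerate}
\item If Bob accepts, then both results equal the transcript of~$\pi$.
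\item Bob does not terminate.
\item If Bob does not accept, then Alice does not terminate.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $D\subseteq[L_i]$ be the set of flipped rounds of the run. It is determined
by~$E$, and it equals $\{j: a_j\ne b_j\}$. If $|D|\le\delta L_i$, both results are
correct except with probability $2^{-\Omega(L_i)}$, by Theorem~\ref{thm:bounded}.
If $|D|>\delta L_i$, note that for each $j\in D$ the slot $(j,b_j)=(j,1-a_j)$
carries a fresh bit. By Observation~\ref{obs:quiet}, Bob then accepts with
probability at most $e^{-\delta L_i/8}$.

(2) The audit carries $L_i$ fresh bits, so Observation~\ref{obs:quiet} applies to it.

(3) If Bob does not accept, the reply carries $L_i$ fresh bits, so
Observation~\ref{obs:quiet} applies to it.
\end{proof}

Next we bound the communication.

\begin{lemma}\label{lem:length}
For every outcome of the coins, both parties terminate within
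$16\max\{KN,\,8T/\delta\}$ rounds.
\end{lemma}
\begin{proof}
Let $i$ be the least index with $\delta L_i/4\ge T$, and suppose that Alice reaches
iteration~$i$. If Bob reaches it too, he can receive a one in slot $(j,b_j)$ only
if that slot or round~$j$ of the run was flipped. So he receives at most $T$ ones in
these slots, and he accepts. Thus, whether or not Bob is still present, only zeros
are sent in the reply. Alice receives at most $T$ ones and terminates.

Consequently, only zeros are sent in the audit of iteration $i+1$. Bob receives at
most $T$ ones there and terminates, unless he has already done so. The length is at
most $4(L_0+\dots+L_{i+1})<16L_i$. By the minimality of~$i$, either $i=0$ and
$L_i=KN$, or $L_i<8T/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:length}, the length of $\Pi$ is $O(N+T)$. Iteration~$i$ takes time
polynomial in~$L_i$, so $\Pi$ is efficient.

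Except with probability $\sum_{i\ge0}2^{-\Omega(2^iN)}=2^{-\Omega(N)}$, the three
items of Lemma~\ref{lem:sound} hold in every iteration that both parties reach.
Assume that they do, and let $i$ be the iteration in which Alice terminates. By
item~(2), both parties reach iterations $0,\dots,i$. By item~(3), Bob accepts in
iteration~$i$, so Alice's output is correct by item~(1). Bob's first acceptance
occurs in one of the iterations $0,\dots,i$. By item~(1) again, the value that he
stores, and eventually outputs, is correct.
\end{proof}

\appendix
\section{An Elementary Scheme for Bounded Noise}\label{apdx:bounded}

Here we prove Theorem~\ref{thm:bounded}. The only outside result we use is the
existence of good codes~\cite{Jus72,Spi96}: there are constants $C\in\mathbb{N}$
and $\gamma>0$ such that, for every~$k$, a $k$-bit message can be encoded into $Ck$
bits and recovered from any $\gamma k$ flips, both in polynomial time.

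Each party holds a tentative transcript. If the two have equal hashes, the parties
extend them. Otherwise the longer one is shortened. This is the rewinding method
of~\cite{Sch92,BK12}, with a key sent in advance as in~\cite{Hae14}. The obstacle is
to learn which transcript is longer using $O(1)$ bits per step. Since a length
changes by at most one in each step, the other party can follow it by dynamic
programming~\cite{Vit67}. This takes the place of the usual meeting-point mechanism.

The idea of following a walk over a noisy channel comes from the trajectory codes
of~\cite{ORS09}, and our labels are a random synchronization string~\cite{HS17}. The
hash is a random convolution, of which we require only few collisions in total, as
in the potent tree codes of~\cite{GMS14}. Covering the decoding errors by intervals
follows~\cite{Sch96}. We have not seen these ingredients combined in this way before.

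\subsection{The Scheme}

Let $m=2n$ and $\eps=1/80$, and pad $\pi$ to length~$m$. Let $\F$ be the field of
constant size $q=2^{14/\eps}$, and fix distinct nonzero elements $c(0),c(1)\in\F$.
Alice draws a uniform \emph{key} $r=(r_1,\dots,r_{2m})\in\F^{2m}$ and sends it to Bob
using the code above. For $t\in[m]$ and a bit string $\sigma$ with $|\sigma|<t$, let
\[
h_t(\sigma)=\sum_{j=1}^{|\sigma|}c(\sigma_j)\,r_{2t-j}.
\]
A \emph{walk} is a sequence $w_1,w_2,\dots$ of nonnegative integers with $w_1=0$ and
$|w_{j+1}-w_j|\le1$ for all~$j$.

Alice and Bob keep bit strings $A$ and~$B$, initially empty, and perform $m$ steps.
In step~$t$ Alice acts as follows, and Bob acts symmetrically.
\begin{enumerate}
\item She sends the \emph{label} $r_{2t-|A|}$, the \emph{hash} $h_t(A)$, and the bit
she would send in $\pi$ after transcript~$A$ (or $0$ if it is not her turn). She
receives Bob's triple. Let $z_t$ be the label she receives.
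\item She finds a walk $w_1,\dots,w_t$ with the fewest \emph{mismatches}, that is,
indices $j\le t$ with $r_{2j-w_j}\ne z_j$. Her \emph{estimate} of $|B|$ is~$w_t$.
\item If the hash she receives equals $h_t(A)$, she appends a bit to~$A$: her own if
it is her turn, and the received bit otherwise. If the hashes differ and
$|A|\ge w_t$, she deletes the last bit of~$A$, if there is one.
\end{enumerate}
At the end, each party outputs the first $n$ bits of its string, filled out with
zeros if necessary.

A best walk is found in polynomial time by tabulating, for each pair $(j,u)$, the
fewest mismatches of a walk $w_1,\dots,w_j$ with $w_j=u$. The total length is $Kn$
for an integer constant~$K$. We choose $\delta$ so small that $\delta Kn$ flips do
not prevent Bob from decoding the key, and that $\delta Kn\le\eps m$. Call a step
\emph{corrupted} if one of its bits is flipped. Under the hypothesis of
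Theorem~\ref{thm:bounded}, the parties then hold the same key, and at most $\eps m$
steps are corrupted.

\subsection{Analysis}

A \emph{history} is a sequence of $m$ bit strings that starts with the empty string,
in which each string arises from the previous one by appending a bit, deleting the
last bit, or doing nothing. A \emph{shadow} of a walk $\ell_1,\dots,\ell_m$ is a
sequence $v_1,\dots,v_m$ of nonnegative integers with $v_1=0$, in which each
$v_{t+1}$ is within~$1$ of $v_t$ or of~$\ell_t$. There are at most $4^m$ histories,
at most $3^m$ walks of length~$m$, and at most $6^m$ shadows of each walk.

\begin{lemma}\label{lem:key}
Except with probability $2\cdot2^{-m}$, the key has both of the following properties.
\begin{enumerate}
\item For any two histories $(A_t)$ and $(B_t)$, fewer than $\eps m$ steps~$t$ have
$A_t\ne B_t$ and $h_t(A_t)=h_t(B_t)$.
\item For any walk $\ell$ and any shadow $v$ of~$\ell$, fewer than $\eps m$ steps~$t$
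have $v_t\ne\ell_t$ and $r_{2t-v_t}=r_{2t-\ell_t}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider $k$ nonzero linear forms in $r$ whose highest-indexed variables are
distinct, or whose lowest-indexed variables are distinct. They are linearly
independent, so they all vanish with probability~$q^{-k}$.

(1) Fix two histories and a set $S$ of at least $\eps m$ steps with $A_t\ne B_t$. Let
$p_t$ be the length of the longest common prefix of $A_t$ and~$B_t$. For $t\in S$,
the highest-indexed variable of $h_t(A_t)-h_t(B_t)$ is $r_{2t-p_t-1}$, because its
coefficient is the difference of two distinct elements of $\{0,c(0),c(1)\}$. Since
$p_{t+1}\le p_t+1$, these indices strictly increase with~$t$. Hence the hashes agree
on all of $S$ with probability at most $q^{-\eps m}$. A union bound over the
histories and $S$ gives $32^mq^{-\eps m}\le2^{-m}$.

(2) Fix $\ell$, $v$, and a set $S$ of at least $\eps m$ steps with $v_t\ne\ell_t$.
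Consider the forms $r_{2t-\ell_t}-r_{2t-v_t}$ for $t\in S$. The indices $2t-\ell_t$
strictly increase with~$t$. Either $2t-\ell_t$ is the higher index in at least half
of these forms, or it is the lower index in at least half. Hence they all vanish with
probability at most $q^{-\eps m/2}=2^{-7m}$. A union bound over $\ell$, $v$, and $S$
gives $36^m2^{-7m}\le2^{-m}$.
\end{proof}

From now on, fix a key with both properties. They hold for all histories and walks,
so it does not matter that the execution depends on the key.

\begin{lemma}\label{lem:estimate}
Each party's estimate is wrong in at most $3\eps m$ steps.
\end{lemma}
\begin{proof}
Consider Alice, and let $\ell_t$ be the value of $|B|$ at the start of step~$t$.
Then $\ell$ is a walk, and it has mismatches only in corrupted steps. Suppose her
estimate in step~$t$ is wrong. Let $w$ be the walk she chose, let $s<t$ be the last
index with $w_s=\ell_s$, and let $I_t=\{s+1,\dots,t\}$. Replacing $w$ by $\ell$ on
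$I_t$ gives another walk, so $w$ has no more mismatches in $I_t$ than $\ell$ has.
Thus, if $I_t$ contains $d$ corrupted steps, all but at most $2d$ steps $j\in I_t$
are mismatches of neither walk. These steps satisfy
\[
w_j\ne\ell_j\qquad\text{and}\qquad r_{2j-w_j}=z_j=r_{2j-\ell_j}.
\]

Select $I_t$ for the last wrong step~$t$, then for the last wrong step preceding that
interval, and so on. The selected intervals are disjoint and cover all wrong steps.
Let $v$ equal the corresponding walk $w$ on each selected interval, and $\ell$
elsewhere. Each such $w$ agrees with $\ell$ just before its interval begins, so $v$
is a shadow of~$\ell$. By Lemma~\ref{lem:key}(2), the intervals contain fewer than
$\eps m$ steps of the displayed kind. They contain at most $2\eps m$ other steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Call a step \emph{bad} if it is corrupted, if one of the two estimates is wrong, or
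if $A\ne B$ but their hashes are equal. By Lemmas~\ref{lem:key}(1)
and~\ref{lem:estimate}, at most $8\eps m=m/10$ steps are bad.

Let $p$ be the length of the longest common prefix of $A$ and~$B$, and put
\[
\Phi=3p-|A|-|B|.
\]
Initially $\Phi=0$, and always $\Phi\le p$. Appending or deleting one bit changes
$\Phi$ by at most~$2$, so a bad step lowers $\Phi$ by at most~$4$. Any other step
raises $\Phi$ by at least~$1$. Indeed, if $A=B$, both parties append the same bit. If
$A\ne B$, the longer string loses a bit, or both do if their lengths are equal, and
the deleted bits lie beyond the common prefix. Hence, after $m$ steps,
\[
p\ \ge\ \Phi\ \ge\ \tfrac{9}{10}m-\tfrac{4}{10}m\ =\ n.
\]
Every bit of $A$ that belongs to a round of Alice is the bit that $\pi$ prescribes
for her after the preceding bits, and likewise for $B$ and Bob. A common prefix of
$A$ and $B$ is therefore a prefix of the true transcript. So both outputs are correct
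whenever the key satisfies Lemma~\ref{lem:key}, which fails with probability at most
$2\cdot2^{-2n}\le2^{-n}$.
\end{proof}

\end{document}
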